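\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The numerical characterization of abelian subvarieties]{An elementary proof of the numerical characterization of abelian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Auffarth identifies the abelian subvarieties of a principally polarized abelian variety with the primitive divisor classes that have certain intersection numbers, and expresses their cycle classes through powers of these divisors. We give a short proof, valid in every characteristic. Its main step is to factor a quadratic polynomial and take degrees; no Tate module, trace form or spectral theorem is used. The same computation shows that only the first four intersection numbers need to be checked.
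\end{abstract}

\maketitle

\section{Introduction}

Coverings of curves and actions of finite groups are classical sources of non-simple abelian varieties. When no such structure is at hand, one would like to find the abelian subvarieties from numerical data alone. Kani \cite{Kani} did this for surfaces, where an elliptic subgroup is itself a divisor. Call an element of an abelian group \emph{primitive} if it is not divisible by any integer $m\geq2$.

\begin{theorem}[Kani]
On a principally polarized abelian surface $(A,\cL)$, elliptic subgroups of degree $d$ correspond bijectively, through their divisor classes, to primitive $\alpha\in\NS(A)$ with $(\alpha\cdot\cL)=d$ and $(\alpha^2)=0$.
\end{theorem}

In higher dimension, Bauer \cite{Bauer} found a numerical criterion for simplicity. Auffarth extended Kani's theorem, first to elliptic subgroups \cite{AuffE} and then to all abelian subvarieties \cite{Auff}. To state the latter result, let $(A,\cL)$ be a principally polarized abelian variety of dimension $n$ over an algebraically closed field. An abelian subvariety $X\leq A$ has an exponent $d$, a norm endomorphism $N_X$ and a complementary abelian subvariety $Y$; the definitions are recalled in Section~2.

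\begin{theorem}[Auffarth]\label{main}
Let $1\leq u\leq n$ and $d\geq1$. Sending $X$ to $\delta_X=\frac1d[N_X^*\cL]$ is a bijection between
\begin{enumerate}
\item the $u$-dimensional abelian subvarieties of $A$ of exponent $d$, and
\item the primitive classes $\alpha\in\NS(A)$ such that
\begin{equation}\label{numbers}
(\alpha^r\cdot\cL^{n-r})=(n-r)!\,r!\binom{u}{r}d^r\qquad(1\leq r\leq n),
\end{equation}
where $\binom ur=0$ for $r>u$.
\end{enumerate}
Furthermore, in the integral Chow ring of $A$ modulo algebraic equivalence,
\begin{equation}\label{cycle}
\delta_X^u=\frac{u!\,(n-u)!\,d^u}{(\cL^{n-u}\cdot Y)}\,[Y].
\end{equation}
\end{theorem}

The subvariety $\{0\}$ is left out only because its class, which is $0$, is not primitive.

Our aim is a simpler proof of this theorem. The proof in \cite{Auff} has four steps:
\begin{enumerate}
\item[(a)] The characteristic polynomial of $N_X$ is found from an isogeny $A\to X\times Y$ and a trace computation on Tate modules.
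\item[(b)] A symmetric endomorphism $f$ with this characteristic polynomial is shown to satisfy $f^2=df$, using the positivity of the Rosati trace form and the spectral theorem on $\R[f]$.
\item[(c)] The norm-endomorphism criterion of \cite[Section 5.3]{BL} is quoted to recognize $f$ as some $N_X$.
\item[(d)] The class $\delta_X$ is descended to $A/Y$, which gives \eqref{cycle}.
\end{enumerate}
The only later treatment we know is that of Auffarth, Lange and Rojas \cite[Theorem 3.3]{ALR}, for rational classes and arbitrary polarizations over $\mathbb{C}$. It uses the rational representation for (a) and quotes \cite[Lemma 2.7]{Auff} for (b). One can also approach (b) through the Kempf--Ramanujam theorem on degenerate line bundles, as Debarre does for a polynomial with a single root \cite[Theorem 2.1 and proof of Proposition 4.1]{Deb}.

We replace both (a) and (b) by the identity
$$(m^2-cm)-(f^2-cf)=(m-f)(m+f-c),\qquad m,c\in\Z.$$
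Taking degrees, first with $c=d$ and then with $c=0$, turns \eqref{numbers} into the equation $(g^*\cL\cdot\cL^{n-1})=0$ for $g=f^2-df$. Since $\cL$ is ample, this forces $g=0$. The same identity gives the intersection numbers of $\delta_X$ up to one unknown integer, and step (d), which is needed anyway, shows that this integer is $\dim X$. Thus no linear representation of $\End(A)$ appears, and Poincar\'e reducibility is not used. The argument also shows that the equations \eqref{numbers} with $r\leq4$ imply all the others (Corollary~\ref{four}).

The case $c=0$ of the identity is the root-squaring trick of Dandelin and Graeffe \cite{Hou}. Passing between degrees and intersection numbers by Riemann--Roch is standard, and is done in \cite[(2.2)]{Deb} and \cite{Auff}. Lemma~\ref{norm} is the criterion in (c), which we prove here in all characteristics. Lemma~\ref{power} is Auffarth's step (d), with $X^\vee$ in place of $A/Y$.

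\section{Symmetric endomorphisms and numerical classes}

We work over an algebraically closed field of any characteristic, and kernels are group schemes. We use the basic properties of duality and of isogenies as found in \cite{Mum}. In particular, groups of homomorphisms are torsion free, and a homomorphism factors through an isogeny exactly when it kills the kernel of that isogeny. The degree of endomorphisms, taken to be $0$ for non-isogenies, is multiplicative.

Beyond this we need two textbook facts. Let $B$ be an abelian variety of dimension $b$. For a class $\beta=[M]\in\NS(B)$, let $\phi_\beta:B\to B^\vee$ be the homomorphism $x\mapsto t_x^*M\otimes M^{-1}$.
\begin{enumerate}
\item[(I)] The map $\beta\mapsto\phi_\beta$ is an isomorphism from $\NS(B)$ onto the group of symmetric (that is, self-dual) homomorphisms $B\to B^\vee$, and $\phi_{h^*\beta}=h^\vee\phi_\beta h$ for every homomorphism $h$ to $B$. See \cite[\S20, Theorem 2 and \S23, Theorem 3]{Mum}.
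\item[(II)] (Riemann--Roch) $\deg\phi_\beta=\big((\beta^b)/b!\big)^2$. See \cite[\S16]{Mum}.
\end{enumerate}

Let $(A,\cL)$ be principally polarized of dimension $n$, so that $(\cL^n)=n!$, and use $\phi_\cL$ to identify $A^\vee$ with $A$. Then (I) identifies $\NS(A)$ with the group $\End^s(A)$ of endomorphisms $f$ such that $f^\vee=f$. The class $[\cL]$ corresponds to $1$, and $[f^*\cL]$ corresponds to $f^2$ for $f\in\End^s(A)$. To $f=\phi_\alpha$ we attach the monic polynomial
\begin{equation}\label{poly}
p_f(t):=\frac{(t[\cL]-\alpha)^n}{n!}=\sum_{r=0}^n(-1)^r\frac{(\alpha^r\cdot\cL^{n-r})}{r!\,(n-r)!}\,t^{n-r}.
\end{equation}
By (II), $p_f(m)^2=\deg(m-f)$ for all $m\in\Z$. By the binomial theorem, the equations \eqref{numbers} say exactly that $p_f(t)=t^{n-u}(t-d)^u$.

\medskip
\noindent\textbf{Key Identity:} For $f\in\End^s(A)$ and $c\in\Z$, the endomorphism $f^2-cf$ is symmetric and
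\begin{equation}\label{key}
p_{f^2-cf}(t^2-ct)=(-1)^n\,p_f(t)\,p_f(c-t).
\end{equation}

Indeed, taking degrees in
$$(m^2-cm)-(f^2-cf)=-(m-f)\big((c-m)-f\big)$$
shows that the two sides of \eqref{key} have the same square at every integer $t=m$. Both sides are monic polynomials, so they are equal.

\begin{proposition}\label{roots}
Let $f\in\End^s(A)$ and $d\geq1$. Then $f^2=df$ if and only if $p_f(t)=t^{n-v}(t-d)^v$ for some $0\leq v\leq n$.
\end{proposition}

\begin{proof}
Put $g=f^2-df$. If $g=0$, then $p_g(t)=t^n$. By \eqref{key}, $p_f(t)$ divides $t^n(t-d)^n$, so it has the stated form.

Conversely, suppose that $p_f$ has this form. Then \eqref{key} with $c=d$ reads $p_g(t^2-dt)=(t^2-dt)^n$, so $p_g(t)=t^n$. Applying \eqref{key} to $g$ with $c=0$ now gives $p_{g^2}(t)=t^n$. Since $g^2$ corresponds to $[g^*\cL]$, the coefficient of $t^{n-1}$ shows that
$$(g^*\cL\cdot\cL^{n-1})=0.$$
Suppose that $g\neq0$. Embed $A$ in projective space by a power of $\cL$, and take a hyperplane section $H$ not containing $g(A)$. It meets $g(A)$, because $\dim g(A)>0$. So $g^*H$ is a non-zero effective divisor and $(g^*H\cdot\cL^{n-1})>0$, a contradiction.
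\end{proof}

Now let $j:X\hookrightarrow A$ be a non-zero abelian subvariety. As $\cL|_X$ is ample, $\lambda:=j^\vee j=\phi_{\cL|_X}$ is an isogeny; in particular $j^\vee:A\to X^\vee$ is surjective. The \emph{exponent} of $X$ is the least positive integer $d$ that kills $\ker\lambda$. There is then a unique isogeny $\psi:X^\vee\to X$ with $\psi\lambda=d$, and it is symmetric because $\lambda$ is. The \emph{norm endomorphism} of $X$ is
$$N_X:=j\psi j^\vee\in\End^s(A),$$
and the \emph{complementary abelian subvariety} $Y$ is the reduced identity component of $\ker N_X$, or equivalently of $\ker j^\vee$.

The endomorphism $N_X$ has image $X$ and acts on $X$ as $d$, so $N_X^2=dN_X$. Hence the class $\delta_X\in\NS(A)$ corresponding to $N_X$ satisfies $d\delta_X=[N_X^*\cL]$. It is therefore the class that appears in Theorem~\ref{main}.

\begin{lemma}\label{norm}
For $d\geq1$, the map $X\mapsto N_X$ is a bijection from the non-zero abelian subvarieties of exponent $d$ to the primitive elements $f\in\End^s(A)$ with $f^2=df$.
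\end{lemma}

\begin{proof}
We first show that $N_X$ is primitive. Divisibility of a homomorphism $h$ by $m\geq1$ is unaffected by passing to $h^\vee$. It depends only on $\ker h$, so it is also unaffected by composing with the inclusion $j$. Therefore
$$m\mid j\psi j^\vee\ \Longrightarrow\ m\mid\psi j^\vee\ \Longrightarrow\ m\mid j\psi\ \Longrightarrow\ m\mid\psi.$$
If $\psi=m\psi'$, then $m\psi'\lambda=d$ on $X$. Taking degrees, $m^{2\dim X}$ divides $d^{2\dim X}$, so $m\mid d$. Then $d/m=\psi'\lambda$ kills $\ker\lambda$, and so $m=1$.

The map is injective because $X=N_X(A)$. For surjectivity, let $f$ be as in the statement, put $X=f(A)\neq0$, and let $e$ be its exponent. Both $N_X$ and $f$ have image $X$, on which they act as $e$ and $d$ respectively. Thus
$$N_Xf=ef\qquad\text{and}\qquad fN_X=dN_X.$$
The dual of the first equation is $fN_X=ef$, so $ef=dN_X$. Dividing by $\gcd(d,e)$ gives $af=bN_X$ with $a,b$ coprime and positive. By B\'ezout's identity $b\mid f$ and $a\mid N_X$, so $a=b=1$. Hence $e=d$ and $f=N_X$.
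\end{proof}

One more lemma will give us both the dimension of $X$ and the cycle formula. Let $\mathfrak{A}^*(B)$ denote the Chow ring of $B$ modulo algebraic equivalence, with integer coefficients.

\begin{lemma}\label{power}
If $\dim X=u\geq1$, then in $\mathfrak{A}^*(A)$ we have $\delta_X^{u+1}=0$ and $\delta_X^u=\kappa[Y]$ for some integer $\kappa\neq0$.
\end{lemma}

\begin{proof}
Write $q=j^\vee$. By (I), $\psi=\phi_\mu$ for some $\mu\in\NS(X^\vee)$, and the equation $N_X=q^\vee\phi_\mu q$ means that $\delta_X=q^*\mu$. Since $X^\vee$ has dimension $u$ and all its points are algebraically equivalent, $\mu^{u+1}=0$ and $\mu^u=s[\{0\}]$ in $\mathfrak{A}^*(X^\vee)$ for some integer $s$. As $\psi$ is an isogeny, $s\neq0$ by (II). The surjective homomorphism $q$ is flat, so $q^*[\{0\}]=[\ker q]$. The components of $\ker q$ are translates of $Y$, so this class is a positive multiple of $[Y]$. Pulling back the two equations by $q$ proves the lemma.
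\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ have dimension $u$ and exponent $d$. The class $\delta_X$ is primitive by Lemma~\ref{norm}, and $p_{N_X}(t)=t^{n-v}(t-d)^v$ for some $v$ by Proposition~\ref{roots}. By \eqref{poly}, $v$ is the largest $r$ with $(\delta_X^r\cdot\cL^{n-r})\neq0$. Since $(\cL^{n-u}\cdot Y)>0$, Lemma~\ref{power} gives $v=u$. So $\delta_X$ satisfies \eqref{numbers}. The case $r=u$ reads
$$\kappa\,(\cL^{n-u}\cdot Y)=u!\,(n-u)!\,d^u,$$
which proves \eqref{cycle}.

Conversely, let $\alpha$ be a primitive class satisfying \eqref{numbers}, and put $f=\phi_\alpha$. Then $f^2=df$ by Proposition~\ref{roots}. By Lemma~\ref{norm}, $\alpha=\delta_X$ for a unique non-zero $X$ of exponent $d$. We have just seen that $\dim X$ is the multiplicity of $d$ as a root of $p_f$, which is $u$.
\end{proof}

The proof of Proposition~\ref{roots} used only one coefficient of $p_{g^2}$. Following that coefficient through the computation sharpens the theorem.

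\begin{corollary}\label{four}
If $\alpha\in\NS(A)$ satisfies \eqref{numbers} for $1\leq r\leq\min\{4,n\}$, then it does so for $1\leq r\leq n$.
\end{corollary}

\begin{proof}
Put $f=\phi_\alpha$ and $g=f^2-df$, and give the zero polynomial degree $-\infty$. By hypothesis, $p_f(t)-t^{n-u}(t-d)^u$ has degree at most $n-5$. By \eqref{key}, $p_g(t^2-dt)-(t^2-dt)^n$ has degree at most $2n-5$, so $p_g(t)-t^n$ has degree at most $n-3$. By \eqref{key} again, $p_{g^2}(t^2)-t^{2n}$ has degree at most $2n-3$. Thus $p_{g^2}$ has no term in $t^{n-1}$, and $g=0$ as in the proof of Proposition~\ref{roots}. That proposition now gives $p_f(t)=t^{n-v}(t-d)^v$, and the equation for $r=1$ shows that $v=u$.
\end{proof}

\begin{example}
Three equations are not enough. Let $E$ be an elliptic curve, let $D_i$ be the class on $A=E^4$ of the divisor where the $i$th coordinate vanishes, and take $[\cL]=D_1+D_2+D_3+D_4$. The class $\alpha=6D_1-D_2+3D_3+2D_4$ is primitive, since $(\alpha\cdot D_1\cdot D_3\cdot D_4)=-1$, and
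$$p_{\phi_\alpha}(t)=(t-6)(t+1)(t-3)(t-2)=t^2(t-5)^2-36.$$
So for $u=2$ and $d=5$, equation \eqref{numbers} holds when $r=1,2,3$ and fails when $r=4$.
\end{example}

\end{document}
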